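\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\hb}{\hat\beta}
\newcommand{\cz}{\check\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\cT}{\check{\mathcal T}}

\title{Whittaker functions with complex parameters: optimal error bounds and convergent forms of the uniform Bessel and Airy expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunster recently gave uniform Bessel and Airy expansions of the Whittaker functions for $\kappa\to+\infty$ and $0\le\mu\le(1-\delta_0)\kappa$. They are extended here to complex $\kappa$ and $\mu$, the large parameter being the distance $\Delta$ from the origin to the segment $[\kappa-\mu,\kappa+\mu]$. At every order $N$ up to optimal truncation, the error is at most an absolute constant times $\Gamma(N+\frac12)(2\pi\delta\Delta)^{-N}$. Here $\delta\in(0,1]$ specifies the region of validity, and for $\delta=\frac12$ the Bessel and Airy regions cover the plane. For $\delta<1$ the rate $2\pi\delta\Delta$ is best possible for every admissible ratio $\mu/\kappa$. The expansions are also rearranged into factorial series that converge whenever $\Delta>0$. For real $0\le\mu<\kappa$ the bound becomes $800\,\Gamma(N)\{2\pi\delta(\kappa-\mu)\}^{-N}$, and $\kappa-\mu\to\infty$ is shown to be necessary and sufficient for the validity of the expansions.
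\end{abstract}

\section{Introduction}

Whittaker's equation
\begin{equation}\label{ode}
\frac{d^2w}{dt^2}=\Bigl\{\frac14-\frac{\kappa}{t}+\frac{\mu^2-\frac14}{t^2}\Bigr\}w
\end{equation}
has the standard solutions $W_{\kappa,\mu}(t)=W_{\kappa,-\mu}(t)$, $W^{\pm}(t)=W_{-\kappa,\mu}(te^{\pm\pi i})$ and $\mathbf M_{\kappa,\pm\mu}(t)=M_{\kappa,\pm\mu}(t)/\Gamma(1\pm2\mu)$; see \cite[\S13.14]{DLMF}. We seek approximations to them for complex $\kappa$, $\mu$ and $t$, with error bounds whose constants depend on none of these variables, nor on the number of terms.

For real parameters, Olver \cite{O80} found approximations by parabolic cylinder functions, and Dunster \cite{D89} found Bessel and Airy expansions, the former resting on the theory of Boyd and Dunster \cite{BD}. Imaginary $\mu$ is considered in \cite{D03}, large $\mu$ in \cite{D21}, and Laguerre polynomials in \cite{DGS18}. Our starting point is Dunster's paper \cite{D26}. Its two main theorems give Bessel and Airy expansions with easily computed coefficients. They hold in the sense of Poincar\'e, in two overlapping half-planes, as $\kappa\to+\infty$ with $0\le\mu\le(1-\delta_0)\kappa$ and $\delta_0>0$ fixed. The underlying general theory \cite{TPD,DGS21} supplies error bounds in terms of integrals of the coefficients. We keep Dunster's coefficients, remove $\delta_0$, allow both parameters to be complex, and determine the size of the error at every order.

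Several of our tools have a history. Treating the coefficient functions as exact analytic functions, to be estimated away from the turning point, comes from \cite{DGS17,TPD}. Stieltjes representations of remainders go back to Boyd \cite{Boyd} and to Berry and Howls \cite{BH}, and the resurgence of the Airy expansion of Bessel functions was studied in \cite{HOD}. Our gamma-function normalization is a Borel-summed Voros coefficient in the sense of exact WKB analysis; compare Koike and Takei \cite{KT}. Convergent factorial series are known for Liouville--Green (LG) solutions \cite{DLS,Nemes}, at a simple turning point \cite{D01} and at a simple pole \cite{D04}.

We collect the identities that will be needed. Put $\Gamma_\pm=\Gamma(\kappa\pm\mu+\frac12)$; square roots of these are formed from the principal branch of $\ln\Gamma$. From \cite[\S13.14]{DLMF}, in the form recorded in \cite[\S1]{D26},
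\begin{equation}\label{conn}
W_{\kappa,\mu}=\frac{\Gamma_+\Gamma_-}{2\pi i}\bigl\{e^{\kappa\pi i}W^+-e^{-\kappa\pi i}W^-\bigr\},\qquad
\mathbf M_{\kappa,\pm\mu}=\frac{\Gamma_\mp}{2\pi}\bigl\{e^{\pm\mu\pi i}W^++e^{\mp\mu\pi i}W^-\bigr\},
\end{equation}
and the Wronskian of $W^+,W^-$ is $2\pi i/(\Gamma_+\Gamma_-)$. Since the exponents at $t=0$ are $\frac12\pm\mu$, every solution satisfies
\begin{equation}\label{mono}
w(te^{2\pi i})+w(te^{-2\pi i})=-2\cos(2\pi\mu)\,w(t).
\end{equation}
For $\gamma(x)=(2\pi)^{-1/2}e^xx^{-x}\Gamma(x+\frac12)$, Binet's integral and the reflection formula read
\begin{gather}
\ln\gamma(x)=-\int_0^\infty e^{-x\tau}\Bigl(\frac1\tau-\frac1{2\sinh(\tau/2)}\Bigr)\frac{d\tau}{\tau}\qquad(\Re x\ge0),\label{binet}\\
\ln\gamma(x)+\ln\gamma(-x)=-\ln(1+e^{2\pi ix})\qquad(\Im x>0).\label{refl}
\end{gather}
The weight in \eqref{binet} is positive and has total mass $\frac12\ln2$.

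Our scaling is
\begin{equation}\label{scale}
t=uz,\quad \kappa-\mu=ua,\quad\kappa+\mu=ub,\qquad u\ne0,\quad \Re u\ge0,\quad 0<\rho:=\Re a\le\Re b.
\end{equation}
With $k=\frac12(a+b)$ and $\alpha=b-a$, equation \eqref{ode} becomes
\[
\frac{d^2w}{dz^2}=\Bigl\{u^2f(z)-\frac1{4z^2}\Bigr\}w,\qquad f(z)=\frac{z^2-4kz+\alpha^2}{4z^2},
\]
and its turning points are $z_t=(\sqrt b-\sqrt a)^2$ and $\check z_t=(\sqrt b+\sqrt a)^2$. The notation of \cite{D26} is the case $u=\kappa$, $k=1$, $0\le\alpha<2$.

The form \eqref{scale} is available whenever
\[
\Delta:=\min_{-1\le x\le1}|\kappa+x\mu|>0 .
\]
Indeed, let $u$ be the point of $[\kappa-\mu,\kappa+\mu]$ nearest to $0$. The substitutions $(\kappa,t)\mapsto(-\kappa,-t)$ and $\mu\mapsto-\mu$ leave \eqref{ode} unchanged, and they allow us to assume $\Re u\ge0$ and $\Re a\le\Re b$. Then $\rho=1$ and $|u|=\Delta$. So the quantity $\rho|u|$ in our bounds can always be taken equal to $\Delta$. We make no asymptotic claim when $\Delta$ stays bounded.

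The Bessel expansions are treated in Section~\ref{sB} and the Airy expansions in Section~\ref{sA}, with the main results in Theorems~\ref{tB} and~\ref{tA}. Convergent series follow in Section~\ref{sF}. Section~\ref{sR} concerns real parameters and gives a numerical constant, the half-planes of \cite{D26}, and a matching lower bound. Section~\ref{sL} specializes to Laguerre polynomials. Throughout, \eqref{scale} is assumed and $C$ denotes absolute constants. When $u$ varies, $a$, $b$ and $z$ are held fixed.

\section{Bessel expansions}\label{sB}

We work on a curve that separates $0$ and $z_t$ from $\check z_t$. On it the connection formulas give the remainders exactly, and the maximum principle then carries our estimates to the pole and the turning point. The first task is to construct this curve, and the Liouville variables, for complex parameters.

Let $\hb=(\alpha^2-\zeta)^{1/2}$ and
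\[
\eta=\hb-\frac\alpha2\ln\frac{\hb+\alpha}{\hb-\alpha},\qquad\text{so that}\quad\frac{d\eta}{d\zeta}=\frac{\hb}{2\zeta}.
\]
Introduce the four points and the strip
\[
\eta_1=-\pi ik,\quad\eta_2=-\tfrac12\pi i\alpha,\quad\eta_3=\tfrac12\pi i\alpha,\quad\eta_4=\pi ik,\qquad
\Sigma=\{\Im\eta_1<\Im\eta<\Im\eta_2\}.
\]
The strip has width $\pi\rho$. The point $\eta_1$ lies below it, and the other three lie above it. The LG variable of \cite{D26} is $\xi=\eta-\eta_2$.

Let $I=[\eta_2,\eta_3]$. For $\alpha>0$ the following description of the inverse function is classical \cite[Chap.~10, \S8]{Olver}, \cite[\S2]{TPD}. There is a closed pear-shaped region $P$, with $0$ inside it and $\alpha^2$ on its boundary, such that $\zeta(\eta)\sim-\eta^2$ is even and maps $\mathbb C\setminus I$ two-to-one onto $\mathbb C\setminus P$. It continues through either side of $I$ to the half-plane beyond, which it maps locally conformally into $P\setminus\{0\}$. The same holds for complex $\alpha$, because $\zeta/\alpha^2$ is a function of $\eta/\alpha$. For $\alpha=0$ we have $\zeta=-\eta^2$ and $P=\{0\}$.

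On $\Sigma$ define also $\cz=e^{2\pi i/3}\{\frac32(\eta-\eta_1)\}^{2/3}$, and put
\[
D=P\cup\zeta\bigl(\{|\Im\eta|<\pi\Re k\}\setminus I\bigr),\qquad
\check D=\{|\arg\cz|\le\tfrac23\pi\}\cup\cz(\Sigma).
\]

\begin{lemma}\label{geom}
There are conformal maps $\zeta\mapsto z$ of $D$ onto a domain $Z$, and $\cz\mapsto z$ of $\check D$ onto a domain $\check Z$, which give the same function $z(\eta)$ on $\Sigma$ and satisfy $Z\cup\check Z=\mathbb C$, $Z\cap\check Z=z(\Sigma)$ and $(d\eta/dz)^2=f$. The points $\zeta=0$, $\zeta=\alpha^2$, $\cz=0$ correspond to $z=0$, $z_t$, $\check z_t$. For large $z$, the branch of $\eta$ continued from the right-hand end of $\Sigma$ satisfies
\begin{equation}\label{inf}
\eta=-\tfrac12z+k\ln(-z)+\mathrm{const}+O(1/z).
\end{equation}
\end{lemma}

\begin{proof}
We use the familiar device of building a quadratic differential from flat pieces; compare \cite{BS}. Glue $D$ to $\check D$ by identifying $\zeta(\eta)$ with $\cz(\eta)$ for $\eta\in\Sigma$. The result is a Riemann surface $S$, homeomorphic to the plane, which carries the quadratic differential $d\eta^2$.

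Outside a compact set, $S$ consists of the right-hand end of the strip $|\Im\eta|<\pi\Re k$ and the two sectors $0\le\pm\arg\cz\le\frac23\pi$. The coordinate $\eta$ extends from this end to the sectors as $\mp\pi ik-\frac23\cz^{3/2}$, and maps them to the half-planes below and above the strip. Its two values on the ray $\cz>0$ differ by $2\pi ik$. Hence the solution $\varsigma\sim2\eta$ of $\eta=\frac12\varsigma+k\ln\varsigma$ is single-valued, and it maps the end of $S$ conformally onto a punctured neighborhood of infinity.

Thus $S\cup\{\infty\}$ is a sphere, and $S$ has a global coordinate $z$ with $z=0$ at $\zeta=0$ and $z\sim-\varsigma$ at infinity. This gives \eqref{inf}. The function $(d\eta/dz)^2$ is analytic for $z\ne0$. It equals $\frac14\alpha^2z^{-2}+O(z^{-1})$ at $0$ and $\frac14-k/z+O(z^{-2})$ at infinity, so it is $f$.

It remains to see which turning point is which. The curves $\Im\eta=\mathrm{const}$ that avoid the turning points and tend to $z=-\infty$ at both ends are those of $z(\Sigma)$. Such curves persist under small changes of $a$ and $b$, so the turning point that they enclose varies continuously. It is $z_t$ for real parameters, and hence throughout the convex set of admissible $(a,b)$.
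\end{proof}

For $0<\delta<1$ let $\ell_\delta$ denote both the line $\Im(\eta-\eta_1)=\pi\delta\rho$ and its image in the $z$-plane. Let $Z_\delta$ be the closed side of $\ell_\delta$ that contains $0$ and $z_t$, and let $\check Z_\delta$ be the closed side of $\ell_{1-\delta}$ that contains $\check z_t$. Put $Z_1=\bigcap_{\delta<1}Z_\delta$ and $\check Z_1=\bigcap_{\delta<1}\check Z_\delta$. Then
\[
Z_{1/2}\cup\check Z_{1/2}=\mathbb C .
\]
From the right-hand end of $\Sigma$ to the left-hand end, $\arg\zeta$ decreases by $2\pi$ and $\arg(d\zeta/d\eta)$ by $\pi$. The same is true of $z$, since $z/\zeta$ and $dz/d\zeta$ have analytic logarithms in $D$. We therefore choose branches so that, at the right and left ends respectively, $\arg z$ and $\arg\zeta$ tend to $\pi$ and $-\pi$, and $\Pi=(-2\,d\eta/dz)^{1/2}$ tends to $1$ and $i$.

We turn to the solutions. Primes on functions of $\eta$ denote $d/d\eta$. With $c(u)=(\Gamma_+\Gamma_-/2\pi)^{1/2}$, put
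\begin{equation}\label{V}
V_+=c\,\Pi\,W^-(uz),\qquad V_-=-ic\,\Pi\,W^+(uz).
\end{equation}
With $x=u\zeta^{1/2}e^{-\pi i/2}$, and $\hb\sim\eta$ at the right-hand end, the comparison functions are
\begin{equation}\label{Vhat}
\hat V_+=(2u\hb/\pi)^{1/2}K_{2\mu}(x),\qquad \hat V_-=i(2u\hb/\pi)^{1/2}K_{2\mu}(xe^{\pi i}).
\end{equation}
Let $p=\hb'/(2\hb)$ and $\tilde V_\pm=(\hat V_\pm'-p\hat V_\pm)/u$. The three pairs $(V_+,V_-)$, $(\hat V_+,\hat V_-)$ and $(-\tilde V_+,\tilde V_-)$ all have Wronskian $2u$. They solve $V''=(u^2+q)V$, where $q$ is respectively
\[
\psi=-\tfrac12\{\ln z,\eta\},\qquad\hat\psi=p^2+p'=-\tfrac12\{\ln\zeta,\eta\},\qquad\tilde\psi=p^2-p',
\]
and braces denote the Schwarzian derivative. The uniformity of our results comes from the next lemma.

\begin{lemma}\label{pot}
Let $\eta\in\Sigma$ and $d=\min_l|\eta-\eta_l|$. Then $|p|\le2/d$, $|\psi|\le3/d^2$, $|\hat\psi|\le3/d^2$ and $|\tilde\psi|\le11/d^2$.
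\end{lemma}

\begin{proof}
The open disk with center $\eta$ and radius $d$ can meet $I$ and the lines $\Im\eta=\pm\pi\Re k$ only in chords free of the $\eta_l$. Across such a chord $z(\eta)$ continues to a whole half-plane. So $X=\ln z$ continues analytically to the disk, with $X'\ne0$.

The image of a segment in the disk is a geodesic of the quadratic differential $z^2f\,dX^2$, which is entire in $X$. For a holomorphic quadratic differential in a simply connected domain, two points are joined by at most one geodesic \cite[Thm.~14.2.1]{Strebel}. Hence there are no geodesic loops, and $X$ is univalent in the disk. The inequalities of Bieberbach and Kraus \cite{Duren} then give $|X''/X'|\le4/d$ and $|\{X,\eta\}|\le6/d^2$ at the center. The same argument applies to $X=\ln\zeta$, for which $p=-X''/(2X')$. Finally, $\tilde\psi=2p^2-\hat\psi$.
\end{proof}

On a horizontal line in $\Sigma$ at distance at least $d_0$ from both edges, each potential therefore has $\int|q\,d\eta|\le44\pi/d_0$. The solution $e^{-u\eta}y$ with $y(+\infty)=1$ satisfies
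\begin{equation}\label{volt}
y(\eta)=1+\int_0^\infty\frac{1-e^{-2u\tau}}{2u}\,(qy)(\eta+\tau)\,d\tau,\qquad
|y-1|\le\exp\Bigl\{\frac1{|u|}\int_0^\infty|q(\eta+\tau)|\,d\tau\Bigr\}-1,
\end{equation}
and similarly for the solution $e^{u\eta}y$ with $y(-\infty)=1$. The two comparison pairs are exactly these solutions.

By \eqref{inf}, the evenness of $z(\eta)$, and $W_{\kappa,\mu}(t)\sim t^\kappa e^{-t/2}$ for $|\arg t|<\frac32\pi$, the functions $e^{\pm u\eta}V_\pm$ have a common limit $G(u)$ as $\Re\eta\to\pm\infty$. This limit is $\{\gamma(au)\gamma(bu)\}^{1/2}e^{\mathrm{const}\cdot u}$. Since the Wronskian is $2u$, \eqref{volt} forces $G^2\to1$ as $u\to+\infty$. Hence
\[
G(u)=\{\gamma(au)\gamma(bu)\}^{1/2}.
\]
If $\Re(au)\le0$ then $|\Im(au)|\ge\rho|u|$, and likewise for $b$. So \eqref{binet} and \eqref{refl} show that $G=1+O(1/u)$ as $u\to\infty$ in $\Re u\ge0$. Together with \eqref{volt}, they also show that
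\begin{equation}\label{bdd}
e^{\pm u\eta}V_\pm,\ e^{\pm u\eta}\hat V_\pm,\ e^{\pm u\eta}\tilde V_\pm\ \text{ have bounds depending only on a lower bound for }|u|d_0 .
\end{equation}

Define $F_0$ and $F_1$ by the two equations $V_\pm=F_0\hat V_\pm+F_1\tilde V_\pm$, that is,
\begin{equation}\label{F}
F_0=\tfrac12(V_+\tilde V_--V_-\tilde V_+),\qquad F_1=\tfrac12(V_-\hat V_+-V_+\hat V_-).
\end{equation}
Then $F_j=1-j+O(1/u)$ as $u\to\infty$ in $\Re u\ge0$. To describe the full expansions, let
\[
E_1'=\tfrac12\psi,\qquad E_{n+1}'=-\tfrac12E_n''-\tfrac12\sum_{l=1}^{n-1}E_l'E_{n-l}',\qquad E_n(+\infty)+E_n(-\infty)=0,
\]
and define $e_n$ and $\tilde e_n$ in the same way from $\hat\psi$ and $\tilde\psi$. The even coefficients vanish at both ends. By LG theory \cite[Chap.~10]{Olver}, \cite[\S2]{TPD}, as $u\to+\infty$,
\[
V_\pm\sim Ge^{\Lambda}\exp\Bigl\{\mp u\eta+\sum(\mp1)^nE_nu^{-n}\Bigr\},\qquad\Lambda=\sum E_n(+\infty)u^{-n}.
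\]
The value of the Wronskian shows that $Ge^\Lambda\sim1$ to all orders. The other two pairs behave in the same way. Write formally
\begin{equation}\label{q}
\sum_{n\ge0}\frac{q_n}{u^n}=\exp\sum_{n\ge1}\frac{E_n+(-1)^ne_n}{u^n},\qquad
\sum_{n\ge0}\frac{\tilde q_n}{u^n}=\exp\sum_{n\ge1}\frac{E_n+(-1)^n\tilde e_n}{u^n}.
\end{equation}
Then $F_0\sim\sum\tilde q_{2n}u^{-2n}$ and $F_1\sim\sum q_{2n+1}u^{-2n-1}$. These are the coefficients of \cite{D26}; the divergent factor $e^{\Lambda}$ that appears there has been absorbed into gamma functions. For $N\ge2$ and $j\equiv N\pmod2$, let $R_N$ be $F_j$ minus the terms that precede $u^{-N}$.

We now derive an exact formula for $R_N$. Let $v=\pm is$ with $s>0$, and put
\[
m(s)=(1+e^{-2\pi as})^{1/2}(1+e^{-2\pi bs})^{1/2},
\]
so that $c(v)c(-v)=e^{-\pi ks}/m(s)$. Let $\kappa$, $\mu$, $t$ be the values belonging to $u=v$. Then $V_+(-v)$ is $c(-v)\Pi W_{\kappa,\mu}(t)$ if $v=-is$, and $c(-v)\Pi W_{\kappa,\mu}(te^{-2\pi i})$ if $v=is$. Thus \eqref{conn} and \eqref{mono} give
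\begin{align*}
V_-(-is)&=mV_+(is)-ie^{-2\pi ks}V_+(-is),\\
V_-(is)&=mV_+(-is)+i\{e^{-2\pi ks}+2\cosh(\pi\alpha s)\}V_+(is).
\end{align*}
If $\sum^+$ and $\sum^-$ denote sums over the points above and below $\Sigma$, this says
\begin{equation}\label{scat}
V_-(v)=m(s)V_+(-v)\pm i\sum\nolimits^\pm e^{2v\eta_l}\,V_+(v)\qquad(v=\pm is).
\end{equation}
From $K_\nu(xe^{\pi i})+K_\nu(xe^{-\pi i})=2\cos(\pi\nu)K_\nu(x)$, the pair $\hat V_\pm$ satisfies \eqref{scat} with $m$ replaced by $1$ and with only $l=2,3$ retained. Let $U=\{1,4\}$ be the set of remaining indices, and put
\[
\phi=e^{v\eta}V_+,\qquad\hat\phi_1=e^{v\eta}\hat V_+,\qquad\hat\phi_0=-e^{v\eta}\tilde V_+ .
\]
On substitution in \eqref{F} the terms with $l\notin U$ cancel, leaving
\begin{gather}
F_j(v)=\tfrac12\{\phi(-v)\hat\phi_j(v)+(-1)^j\phi(v)\hat\phi_j(-v)\}+H_j(v),\label{split}\\
H_j(v)=\tfrac12\Bigl\{(m(s)-1)\phi(-v)\pm i\sum\nolimits^\pm_{l\in U}e^{-2v(\eta-\eta_l)}\phi(v)\Bigr\}\hat\phi_j(v)\qquad(v=\pm is).\label{H}
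\end{gather}

\begin{lemma}\label{exact}
Let $\eta\in\Sigma$, $\Re u>0$ and $0\le r<|u|$. Let $L_r$ be the imaginary axis, directed upward and indented to the right along $|v|=r$. On the indentation put $H_j=F_j$. Then
\begin{gather}
F_j(u)=1-j+\frac1{2\pi i}\int_{L_r}H_j(v)\Bigl\{\frac1{u-v}-\frac{(-1)^j}{u+v}\Bigr\}dv,\label{cauchy}\\
R_N=\frac1{\pi i\,u^N}\int_{L_r}\frac{v^{N-1}H_j(v)}{1-v^2/u^2}\,dv.\label{rem}
\end{gather}
\end{lemma}

\begin{proof}
Let $r>0$. Cauchy's formula to the right of $L_r$ gives \eqref{cauchy} with $F_j-1+j$ in place of $H_j$. The kernel has parity $(-1)^{j+1}$ in $v$. Hence the constant $1-j$ contributes nothing, and neither does the first term of \eqref{split}, whose parity is $(-1)^j$. This proves \eqref{cauchy}. Since $H_j$ decays exponentially, we may expand the kernel in a finite geometric series. Uniqueness of asymptotic expansions then gives \eqref{rem}.

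As $v\to0$ the parameters and arguments of the special functions are $O(v)$. Their series at the origin \cite[(13.14.33), (10.27.4)]{DLMF} give $V_\pm=O(v^{1/2}\ln v)$ and $\hat V_\pm,\tilde V_\pm=O(v^{-1/2}\ln v)$. So $F_j=O(\ln^2v)$, and we may let $r\to0$.
\end{proof}

From now on we write
\[
\omega=2\pi\delta\rho,\qquad\Omega=\omega|u|,\qquad\chi=\min\{\sqrt N,\ \sec(\arg u)\},
\]
and $\delta_N=\delta(1-1/N)$, $\omega_N=\omega(1-1/N)$. Note that $\omega_N^{-N}\le4\omega^{-N}$.

\begin{lemma}\label{line}
If $0<\delta\le1$, $\Re u>0$ and $2\le N\le\Omega$, then $|R_N|\le C\chi\,\Gamma(N)\Omega^{-N}$ on $\ell_{\delta_N}$.
\end{lemma}

\begin{proof}
We may take $d_0=\omega/(2N)$. Choose $r=N/(3\omega)$. Then $rd_0=\frac16$, $r\le\frac13|u|$, and $r^N\le\Gamma(N)\omega^{-N}$. By \eqref{bdd}, the indentation contributes at most $Cr^N|u|^{-N}$ to \eqref{rem}.

The points $\eta_l$ with $l\in U$ are at vertical distance at least $\frac12\omega_N$ from the line. Hence $|H_j(\pm is)|\le Ce^{-\omega_Ns}$ for $s\ge r$. Since $|1+s^2/u^2|\ge\cos(\arg u)$, the bound with $\sec(\arg u)$ follows.

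For the bound with $\sqrt N$ we use a stronger norm. For a function $g$ on $[r,\infty)$, let $\|g\|$ be the infimum of the total variations of the measures $\nu$ on $\mathbb R$ with $g(s)=\int e^{i\lambda s}d\nu(\lambda)$ there. This norm is submultiplicative. For $y\ge0$, the function $e^{-y|s-r|}$ is the transform of a measure of variation $1$. So $\|e^{-\beta s}\|\le e^{-r\Re\beta}$ when $\Re\beta\ge0$, and integration over $\beta>0$ gives $\|1/s\|\le1/r$.

Consequently the kernel of \eqref{volt} at $u=\pm is$ has norm at most $1/r$, and its Neumann series has norm at most $\exp\{44\pi/(rd_0)\}$. Also $\|G(\pm is)\|\le C$, by \eqref{binet}, \eqref{refl} and $2\pi\rho r\ge\frac23$. Finally $\|e^{\omega_Ns}(m-1)\|\le C$, by the binomial series. Therefore $\|e^{\omega_Ns}H_j(\pm is)\|\le C$.

It is thus enough to estimate the integral with $H_j(\pm is)$ replaced by $e^{-\beta s}$, where $\Re\beta=\omega_N$. Extending the range down to $s=0$ costs at most $Cr^N$. From $(1+s^2/u^2)^{-1}=1-\int_0^\infty e^{-u\tau}s\sin(s\tau)\,d\tau$ we obtain
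\[
\Bigl|\int_0^\infty\frac{s^{N-1}e^{-\beta s}}{1+s^2/u^2}\,ds\Bigr|
\le\frac{\Gamma(N)}{\omega_N^N}+\frac{N!}2\int_{-\infty}^\infty\frac{d\tau}{|\omega_N+i\tau|^{N+1}}
\le\frac{C\sqrt N\,\Gamma(N)}{\omega^N}.\qedhere
\]
\end{proof}

To pass from $F_1$ to $F_1/\hb$ we need the inequality
\begin{equation}\label{beta}
\min_{l=2,3}|\eta-\eta_l|\le5\min\{|\hb|,\ 4|\hb|^3/|\alpha|^2\}\qquad(\eta\notin I).
\end{equation}
It is trivial for $\alpha=0$. Otherwise, by scaling and symmetry, take $\alpha>0$, $\Re\eta\ge0$ and $\Im\eta\le0$. Then $\eta-\eta_2=\hb-\alpha\operatorname{artanh}(\hb/\alpha)$. For $|\hb|\le\frac12\alpha$, the Maclaurin series gives $|\eta-\eta_2|\le\frac49|\hb|^3/\alpha^2$. For $|\hb|\ge\frac12\alpha$, the relation $0\le\Re\eta\le\Re\hb$ gives $|\eta-\eta_2|\le|\hb|+\frac12\pi\alpha\le5|\hb|$.

\subsection{Main Bessel expansions and error bounds}

Put $A=F_0$, $B=F_1/\hb$, $\mathrm A_n=\tilde q_{2n}$ and $\mathrm B_n=q_{2n+1}/\hb$. For a cylinder function $\mathcal C$ write
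\[
\T\mathcal C=\Bigl(u\zeta\frac{dz}{d\zeta}\Bigr)^{1/2}\bigl\{A\,\mathcal C(u\zeta^{1/2})+\zeta^{1/2}B\,\mathcal C'(u\zeta^{1/2})\bigr\},
\]
where the first factor is asymptotic to $(t/2)^{1/2}$ as $z\to\infty$ in $Z$. The truncation errors are
\begin{equation}\label{eps}
\eps_N=A-\sum_{2n<N}\frac{\mathrm A_n}{u^{2n}}\quad(N\text{ even}),\qquad
\eps_N=h_N\Bigl\{B-\sum_{2n+1<N}\frac{\mathrm B_n}{u^{2n+1}}\Bigr\}\quad(N\text{ odd}),
\end{equation}
where $h_N=\max\{|\hb|,\ \frac12\rho/N,\ \frac12(|\alpha|^2\rho/N)^{1/3}\}$. This weight equals $|\hb|$ except near the turning point, where it remains positive.

\begin{theorem}\label{tB}
The functions $A$, $B$, $\mathrm A_n$, $\mathrm B_n$ are analytic in $Z$, and on every branch of $\arg z$,
\begin{equation}\label{WB}
\begin{gathered}
\mathbf M_{\kappa,\pm\mu}(uz)=\Bigl(\frac{\Gamma_\mp}{\Gamma_\pm}\Bigr)^{1/2}\T J_{\pm2\mu},\qquad
W_{-\kappa,\mu}(uze^{\mp\pi i})=\frac{\pi e^{\pm\mu\pi i}}{(\Gamma_+\Gamma_-)^{1/2}}\,\T H^{(1,2)}_{2\mu},\\
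W_{\kappa,\mu}(uz)=(\Gamma_+\Gamma_-)^{1/2}\,\T\bigl\{\sin(\kappa\pi-\mu\pi)J_{2\mu}-\cos(\kappa\pi-\mu\pi)Y_{2\mu}\bigr\}.
\end{gathered}
\end{equation}
Let $0<\delta\le1$ and $\Omega=2\pi\delta\rho|u|$. There is an absolute constant $C$ such that
\begin{equation}\label{main}
|\eps_N|\le C\min\{\sqrt N,\ \sec(\arg u)\}\,\frac{\Gamma(N)}{\Omega^N}\qquad(z\in Z_\delta,\ 2\le N\le\Omega).
\end{equation}
Conversely, for all $a$, $b$ and $\delta<1$ there is a point of $Z_\delta$ at which
\begin{equation}\label{sharp}
\liminf_{N\to\infty}\ \lim_{u\to+\infty}\frac{\Omega^N|\eps_N|}{\Gamma(N)}\ge\frac1{2\pi}.
\end{equation}
\end{theorem}

\begin{proof}
The Hankel formulas are the equations $V_\pm=F_0\hat V_\pm+F_1\tilde V_\pm$, rewritten by \cite[(10.27.8)]{DLMF}. The other formulas follow from \eqref{conn}.

Solving the Hankel formulas shows that $A$ and $B$ continue analytically in $Z\setminus\{0\}$. Apart from powers of $d\ln z/d\eta$ and $d\ln\zeta/d\eta$, whose ratio is analytic and nonzero in $Z$, the pairs \eqref{V} and \eqref{Vhat} have the same monodromy about $0$. Indeed, in both cases the first member goes to $-i$ times the second, the trace is $2\cos(2\pi\mu)$, and the determinant is $1$. So $A$ and $B$ are single-valued.

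If $2\mu\notin\mathbb Z$, divide the two formulas for $\mathbf M$ by $z^{1/2\pm\mu}$. The result is a linear system for $A$ and $B$ that is analytic and nonsingular at $0$, so the singularity there is removable. This extends to all $u$ by continuity when $\alpha\ne0$. When $\alpha=0$, it holds because $A,B=O(\ln^2z)$.

Let $\Re u>0$. As $z\to\infty$ in $Z$, with $\Re\eta\to+\infty$, the solutions with subscript $+$ are $O(e^{-u\eta})$ and all solutions are $O(e^{u\eta})$. So $A$ and $\hb B$ are bounded in each $Z_\delta$, and the maximum principle applies there to $A$, $B$ and $\hb^2B^2$. By \eqref{rem} and \eqref{bdd}, $u^NR_N$ converges uniformly on each $\ell_\delta$ as $u\to+\infty$. By induction on $N$ and the maximum principle, the coefficients extend analytically to $Z$, with $\mathrm A_n$ and $\hb\mathrm B_n$ bounded in each $Z_\delta$.

The line $\ell_{\delta_N}$ is at distance at least $\pi\rho/N$ from $\eta_2$ and $\eta_3$. By \eqref{beta}, $h_N=|\hb|$ on it, and so $|\eps_N|=|R_N|$ there. Lemma~\ref{line} and the maximum principle give \eqref{main} in $Z_{\delta_N}\supset Z_\delta$. Imaginary $u$ follows by continuity.

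For \eqref{sharp} take $\eta=\eta_1+\frac12i\omega$. Since $\omega<2\pi\rho$, \eqref{H} gives $H_j(-is)\sim-\frac12ie^{-\omega s}$ and $H_j(is)=o(e^{-\omega s})$ as $s\to\infty$. By \eqref{rem} with $r=1$, the coefficient $\lim u^NR_N$ therefore has modulus asymptotic to $\Gamma(N)/(2\pi\omega^N)$.
\end{proof}

Taking $\Omega-2<N\le\Omega$ in \eqref{main} gives $|\eps_N|\le Ce^{-\Omega}$. With $u$ chosen as in the introduction, the optimally truncated error is thus $O(e^{-2\pi\Delta})$ in the region $Z_1$, which contains the pole and the turning point.

\section{Airy expansions}\label{sA}

We keep the strip and the solutions $V_\pm$, and change only the comparison functions. With $x=u(\eta-\eta_1)$, let
\[
\hat V_+=e^{-u\eta_1}(2x/\pi)^{1/2}K_{1/3}(x),\qquad
\hat V_-=-ie^{u\eta_1}(2x/\pi)^{1/2}K_{1/3}(xe^{-\pi i}),\qquad p=\frac1{6(\eta-\eta_1)}.
\]
Define $\tilde V_\pm$, $\hat\psi=p^2+p'$, $\tilde\psi$, $F_j$, $q_n$, $\tilde q_n$ and $R_N$ as before.

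The bounds of Lemma~\ref{pot} for $p$, $\hat\psi$ and $\tilde\psi$ are now immediate. Again $e^{\pm u\eta}\hat V_\pm\to1$ at the two ends, and the Wronskian is $2u$. The continuation formula for $K_{1/3}$ shows that $\hat V_\pm$ satisfy \eqref{scat} with $m$ replaced by $1$ and with only $l=1$ retained. Hence \eqref{split}, \eqref{H} and Lemma~\ref{exact} hold with
\[
U=\{2,3,4\}.
\]
These three points lie above $\Sigma$. So Lemma~\ref{line} holds, with the same proof, on the line $\ell_{1-\delta_N}$.

\subsection{Main Airy expansions and error bounds}

Put $\check A=F_0$, $\check B=-\cz^{-1/2}F_1$, $\check{\mathrm A}_n=\tilde q_{2n}$ and $\check{\mathrm B}_n=-\cz^{-1/2}q_{2n+1}$. The last two are the Airy coefficients of \cite{D26}. Define $\check\eps_N$ as in \eqref{eps}, with the weight $\check h_N=\max\{|\cz|^{1/2},(\rho/N)^{1/3}\}$. For a solution $y$ of Airy's equation write
\[
\cT y=u^{1/6}\Bigl(\frac{dz}{d\cz}\Bigr)^{1/2}\bigl\{\check A\,y(u^{2/3}\cz)+u^{-1/3}\check B\,y'(u^{2/3}\cz)\bigr\}.
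\]
The arguments of $z$ and of the square root tend to $0$ as $\cz\to+\infty$. As usual, $\Ai_{\pm1}(x)=\Ai(xe^{\mp2\pi i/3})$.

\begin{theorem}\label{tA}
The functions $\check A$, $\check B$, $\check{\mathrm A}_n$, $\check{\mathrm B}_n$ are analytic in $\check Z$, and
\begin{equation}\label{WA}
\begin{gathered}
W_{\kappa,\mu}(uz)=(\Gamma_+\Gamma_-)^{1/2}\,\cT\Ai,\qquad
W_{-\kappa,\mu}(uze^{\mp\pi i})=\frac{2\pi e^{\pm(\kappa-1/6)\pi i}}{(\Gamma_+\Gamma_-)^{1/2}}\,\cT\Ai_{\pm1},\\
\mathbf M_{\kappa,\pm\mu}(uz)=\Bigl(\frac{\Gamma_\mp}{\Gamma_\pm}\Bigr)^{1/2}\cT\bigl\{\sin(\kappa\pi\mp\mu\pi)\Ai+\cos(\kappa\pi\mp\mu\pi)\Bi\bigr\}.
\end{gathered}
\end{equation}
The statements \eqref{main} and \eqref{sharp} hold with $\check\eps_N$ and $\check Z_\delta$ in place of $\eps_N$ and $Z_\delta$.
\end{theorem}

\begin{proof}
By \cite[(9.6.1)]{DLMF}, the formulas with $\Ai_{\pm1}$ are the equations that define $F_0$ and $F_1$. Solving them shows that $\check A$ and $\check B$ are analytic in the simply connected domain $\check Z$, which omits $0$. The other formulas follow from \eqref{conn} and \cite[(9.2.11), (9.2.12)]{DLMF}.

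Let $\Re u>0$, and let $z\to\infty$ in $\check Z$ with $\pm\Im\cz\ge0$. Solve for $\check A$ and $\cz^{1/2}\check B$ from the formulas with $\Ai$ and $\Ai_{\pm1}$. The arguments of the Whittaker functions stay in a closed subsector of $|\arg|<\frac32\pi$, and those of the Airy functions in one of $|\arg|<\pi$. Their leading asymptotic forms therefore apply, and by \eqref{inf} the exponentials cancel. So $\check A$ and $\cz^{1/2}\check B$ are bounded in each $\check Z_\delta$. On $\ell_{1-\delta_N}$ we have $\check h_N=|\cz|^{1/2}$. The maximum principle now gives the analyticity of the coefficients and the upper bound, as in Theorem~\ref{tB}.

For the lower bound take $\eta=\eta_2-\frac12i\omega$. Then $H_j(is)=\frac12ie^{-\omega s}\{1+e^{-2\pi\alpha s}+o(1)\}$ and $H_j(-is)=o(e^{-\omega s})$. The middle term doubles the result if $\alpha=0$. Otherwise its contribution is negligible, because $|\omega+2\pi\alpha|>\omega$.
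\end{proof}

With $\delta=\frac12$, Theorems~\ref{tB} and~\ref{tA} together give an optimally truncated error $O(e^{-\pi\Delta})$ in the whole plane.

\section{Convergent expansions}\label{sF}

Write $(x)_n=x(x+1)\cdots(x+n-1)=\sum_l{n\brack l}x^l$. Let $F$ be any of $A$, $B$, $\check A$, $\check B$, and let $\sum f_lu^{-l}$ be its expansion. Let $h$ be $1$, $h_2$, $1$, $\check h_2$, respectively.

\begin{theorem}\label{tF}
Let $\Re u>0$ and $x=\rho u$. Then
\[
F=f_0+\sum_{n=0}^\infty\frac{c_n}{(x)_{n+1}},\qquad c_n=\sum_{l=0}^n{n\brack l}\rho^{l+1}f_{l+1},
\]
uniformly in $Z_{1/2}$ for $A$ and $B$, and in $\check Z_{1/2}$ for $\check A$ and $\check B$. If $\Re x\ge2\theta>0$, the error on retaining the terms with $n<M$ is at most $C_\theta\,(\theta)_M/\{h\,|(x)_M|\}$ for $M\ge1$, where $C_\theta$ depends only on $\theta$.
\end{theorem}

\begin{proof}
Use \eqref{cauchy} on $\ell_{1/2}$ with $r=\theta/\rho$. With $y=\pm\rho v$, insert Waring's identity
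\[
\frac1{x-y}=\sum_{n=0}^{M-1}\frac{(y)_n}{(x)_{n+1}}+\frac{(y)_M}{(x)_M\,(x-y)}.
\]
Each power $y^l$ in the sum integrates to $\rho^{l+1}f_{l+1}$, which gives the $c_n$.

In the last term $|x-y|\ge\theta$. On the indentation, $|(y)_M|\le(\theta)_M$ and $|H_j|\le C_\theta$. On the axis $|H_j|\le C_\theta e^{-\pi|y|}$, while the product for $\sinh$ gives $|(y)_M|\le(M-1)!\,|y|e^{\pi|y|/2}$. Since $(M-1)!\le(\theta)_M/\theta$, the bound holds on $\ell_{1/2}$, and the maximum principle extends it to the whole region. It is $O(M^{\theta-\Re x})$ as $M\to\infty$.
\end{proof}

If the choice of $u$ in the introduction is purely imaginary, a small rotation makes $\Re u>0$ and keeps $\Re a$ and $\Re b$ positive. Hence \eqref{WB}, \eqref{WA} and Theorem~\ref{tF} represent the Whittaker functions by convergent series for every $t\ne0$ and every $(\kappa,\mu)$ with $\Delta>0$. No parameter has to be large.

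\section{Real parameters}\label{sR}

Let $0\le\mu<\kappa$ and take $u=\kappa$, as in \cite{D26}. Then $k=1$, $\rho=a$ and $a\kappa=\kappa-\mu$. The turning points are $2\mp\sigma$, where $\sigma=2\sqrt{ab}$. All four points $\eta_l$ now lie on the imaginary axis, and $z(\eta)$ is analytic in $\Re\eta>0$. This allows a numerical version of \eqref{bdd}.

\begin{lemma}\label{num}
Let $\Re\eta>0$, $\Re v\ge0$, $d=\min_l|\eta-\eta_l|$ and $Q=\max\{1,2/(|v|d)\}$. Then, in both the Bessel and the Airy case, $|\phi(v)|\le5.4\,Q^{1/2}$ and $|\hat\phi_j(v)|\le9\,Q^{1/2}$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{pot} applies to disks centered in the half-plane $\Re\eta>0$, and to the half-plane itself. There Kraus's inequality reads $|\{X,\eta\}|\le\frac32(\Re\eta)^{-2}$. Also $\hb$ maps this half-plane into itself, so the Schwarz--Pick lemma gives $|p|\le1/(2\Re\eta)$; in the Airy case this is obvious. On the ray $\eta+\tau$, $\tau\ge0$, we therefore have
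\[
|\psi|,|\hat\psi|\le\min\{3d^{-2},\tfrac34\tau^{-2}\},\qquad|p|\le\min\{2d^{-1},\tfrac12\tau^{-1}\}.
\]

Let $T=\frac12dQ\ge1/|v|$. At $\tau=T$, the solution $y$ of \eqref{volt} with $q=\psi$ or $\hat\psi$ satisfies
\[
|y|\le e^{3/4},\qquad T|y'|\le\tfrac34e^{3/4},\qquad|y-y'/v|\le e^{3/4}.
\]
From $y''=2vy'+qy$ we get $|y'|'\ge-|qy|$. Hence $\tau^{1/2}(\frac32|y|+\tau|y'|)$ is nondecreasing on $[\frac12d,T]$. On $[0,\frac12d]$, comparison with the constant potential $3d^{-2}$ shows that $|y|$ at $\tau=0$ is at most the value of $1.4|y|+1.13\,\tau|y'|$ at $\tau=\frac12d$. So $|y(\eta)|\le1.13\cdot\frac94e^{3/4}Q^{1/2}<5.4\,Q^{1/2}$. By \eqref{refl}, $|G|\le1$ on the imaginary axis, and hence for $\Re v\ge0$. This proves the first bound.

Next, $\hat\phi_1'=v(\hat\phi_1-\hat\phi_0)+p\hat\phi_1$ and $\hat\phi_0'=v(\hat\phi_0-\hat\phi_1)-p\hat\phi_0$. The Euclidean norm $g$ of $(\hat\phi_0,\hat\phi_1)$ thus satisfies $g'\ge-|p|g$. At $\tau=T$ we have $\hat\phi_1=y$ and $\hat\phi_0=y-y'/v+py/v$, so $g\le\frac12\sqrt{13}\,e^{3/4}$ there. Since $\exp\int_0^T|p|\,d\tau\le(2eQ)^{1/2}$, the second bound follows.
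\end{proof}

\begin{theorem}\label{tR}
Let $0\le\mu<\kappa$ and $0<\delta\le1$, and let $N\ge2$ be arbitrary.
\begin{enumerate}
\item[(i)] In $Z_\delta$ and $\check Z_\delta$ respectively,
\[
|\eps_N|,\ |\check\eps_N|\le\frac{800\,\Gamma(N)}{\{2\pi\delta(\kappa-\mu)\}^N}.
\]
\item[(ii)] There is $c_\delta>0$, depending only on $\delta$, such that $|\eps_N|,|\check\eps_N|\le N!\,\{c_\delta(\kappa-\mu)\}^{-N}$ in the half-planes $\Re z\le\check z_t-\delta\sigma$ and $\Re z\ge z_t+\delta\sigma$ respectively.
\item[(iii)] If $\mu>0$, $N$ is odd and $\Omega=2\pi(\kappa-\mu)$, then at $z=0$
\[
|\eps_N|\ge\frac{\Gamma(N)\,\Omega^{-N}}{50\{1+(N+2)^2/\Omega^2\}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) As before, it is enough to bound $R_N$ on $\ell_{\delta_N}$ or $\ell_{1-\delta_N}$. By conjugation and continuity we may take $\Re\eta>0$. There $d\ge\omega/(2N)$. Also $0\le m-1\le e^{-2\pi as}$, and $U$ has at most three elements. So Lemma~\ref{num} gives
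\[
|H_j(is)|+|H_j(-is)|\le125\,e^{-\omega_Ns}\Bigl\{1+\frac{4(N-1)}{\omega_Ns}\Bigr\}.
\]
By \eqref{rem} with $r=0$, $|R_N|\le625\,\pi^{-1}\Gamma(N)(\omega_N\kappa)^{-N}\le800\,\Gamma(N)(\omega\kappa)^{-N}$.

(ii) For $z=2+\sigma x$ in the upper half-plane,
\[
\frac{\eta-\eta_2}a=-2b\int_{-1}^x\frac{(\tau^2-1)^{1/2}}{2+\sigma\tau}\,d\tau .
\]
The integrand has positive imaginary part, so $\Re\eta$ increases with $\Im z$. In particular $\Re\eta>0$ above $(z_t,\check z_t)$. The image of $P$ therefore lies in $\Re z\le z_t$, and that of the sector $|\arg\cz|\le\frac13\pi$ in $\Re z\ge\check z_t$. The rest of the plane consists of the interval $(z_t,\check z_t)$ and the image of $\Re\eta>0$. It follows that the coefficient functions and coefficients continue analytically to their respective half-planes.

On the segments $\Re x=\pm(1-\delta)$, $0\le\Im x\le1$, the right side above is jointly continuous in $x$ and $\sigma\in[0,2]$. By compactness and monotonicity there is $c_1=c_1(\delta)>0$ such that each point of the boundary lines either lies in $Z_{c_1}\cap\check Z_{c_1}$, where (i) applies, or has $\Re\eta\ge c_1a$.

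Suppose then that $\Re\eta\ge c_1a$, and use \eqref{rem} with $r=0$. For points of $\Sigma$, the integrals that contain $e^{-2v(\eta-\eta_l)}$ can be moved to the positive real axis, indented at $v=\kappa$. In that form the formula continues analytically to all of $\Re\eta>0$. Now move each of these paths to whichever of the rays $\arg v=\pm\frac14\pi$ has $\Re\{v(\eta-\eta_l)\}\ge|v|\Re\eta/\sqrt2$. On these rays and on the imaginary axis, $|1-v^2/\kappa^2|\ge1$. Crossing the pole adds a term of modulus $\frac12e^{-2\kappa\Re\eta}|\phi(\kappa)\hat\phi_j(\kappa)|$.

By Lemma~\ref{num} with $d\ge c_1a$, the sum of all these contributions is at most $N!\,(c_\delta a\kappa)^{-N}$ for a suitable $c_\delta$. Here $h_N/|\hb|$ is bounded in terms of $\delta$ by \eqref{beta}, and clearly so is $\check h_N/|\cz|^{1/2}$. This proves the bound on the boundary lines. By \eqref{inf}, distant points of the left half-plane have $\Re\eta\ge c_1a$, and those of the right half-plane lie in $\check Z_1$. So the errors are bounded, and the maximum principle finishes the proof.

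(iii) Let $z\to0$ in the formulas for $\mathbf M_{\kappa,\pm\mu}$ in \eqref{WB}. This gives $A\pm\alpha B=e^{\pm L}$, where
\[
L(u)=\tfrac12\{\ln\gamma(bu)-\ln\gamma(au)\}
\]
up to a term linear in $u$. That term vanishes, because $A\to1$ and $B\to0$. So $B=\alpha^{-1}\sinh L$.

By \eqref{refl}, $\Re L(is)\ge\frac18(e^{-2\pi as}-e^{-2\pi bs})$. By \eqref{binet}, $|\Im L(is)|\le\frac12\ln2$. Hence $\Re B(is)\ge(e^{-2\pi as}-e^{-2\pi bs})/(9\alpha)$. Cauchy's formula gives $B(\kappa)=\frac2\pi\int_0^\infty\kappa\,\Re B(is)\,(\kappa^2+s^2)^{-1}ds$, and therefore
\[
|\eps_N|\ge\frac{2h_N}{9\pi\alpha\kappa^N}\int_0^\infty\frac{s^{N-1}(e^{-2\pi as}-e^{-2\pi bs})}{1+s^2/\kappa^2}\,ds .
\]
The numerator has integral $\Gamma(N)(2\pi a)^{-N}\{1-(a/b)^N\}$, and $1-(a/b)^N\ge\alpha/(\alpha+a/N)$. The mean of $s^2$ with respect to the numerator is at most $(N+2)^2/(2\pi a)^2$. Finally $h_N\ge\frac13(\alpha+a/N)$ at $z=0$. Jensen's inequality now gives the result, since $2/(27\pi)>1/50$.
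\end{proof}

When $\mu\le(1-\delta_0)\kappa$, part (ii) recovers the two main theorems of \cite{D26}. It also shows that the expansions remain valid, in half-planes that cover the plane, under the sole condition $\kappa-\mu\to\infty$. Part (iii) shows that this condition is necessary: if $\kappa-\mu$ stays bounded, no truncation makes the error at the origin tend to zero. Moreover, for odd $N\le\Omega$, parts (i) and (iii) determine that error to within an absolute factor.

\section{Generalized Laguerre polynomials}\label{sL}

Let $\lambda\in\mathbb C\setminus(-\infty,-n-\frac12]$, and put $\kappa=n+\frac12(\lambda+1)$. Let $u$ be the point of the segment $[n+\frac12,\,n+\frac12+\lambda]$ nearest to $0$. Then $\Re u>0$, and \eqref{scale} holds with $\rho=1$ for one of the choices $\mu=\pm\frac12\lambda$. From \cite[(13.18.17)]{DLMF}, \eqref{WB} and \eqref{WA},
\[
L_n^{(\lambda)}(t)=\Bigl(\frac{\Gamma(n+\lambda+1)}{n!}\Bigr)^{1/2}t^{-(\lambda+1)/2}e^{t/2}\times
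\begin{cases}\T J_\lambda&(t/u\in Z),\\ (-1)^n\cT\Ai&(t/u\in\check Z).\end{cases}
\]
Theorems~\ref{tB}, \ref{tA} and~\ref{tF} apply to both forms.

In particular, $u=n+\frac12$ throughout the half-plane $\Re\lambda\ge0$. Up to optimal truncation, the errors in $Z_\delta$ and $\check Z_\delta$ are then at most $C\,\Gamma(N)\{\pi\delta(2n+1)\}^{-N}$, with no restriction on $|\lambda|/n$. In \cite{D26,DGS18} the ratio $\lambda/n$ is real and bounded. For real $\lambda>-n-\frac12$, Theorem~\ref{tR} applies with $\kappa-\mu=n+\frac12+\min\{\lambda,0\}$.

\end{document}
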